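# On maxima of periodograms without mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Fisher's statistic for hidden periodicities has its classical Gumbel limit for every stationary martingale difference sequence that has a moment of order $s>2$ and is not supported on an arithmetic progression. No mixing condition, rate in the ergodic theorem, or representation by independent innovations is assumed. The largest studentized ordinates converge to a Poisson process, although the unstudentized maximum may fail to be tight after the classical centering. The Poisson limit extends to processes satisfying a projective condition of Hannan's type, with an estimated spectral density.

**Keywords:** periodogram, Fisher's test, martingale difference, self-normalization, Wiener–Wintner theorem, large sieve.

**AMS 2020 subject classification:** 62M15; 60G70; 60G42.

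## 1 Introduction

Let $\{X_k;k\in\mathbb Z\}$ be a real, strictly stationary sequence with mean zero. Put $q=\lfloor (n-1)/2\rfloor$, $\omega_j=2\pi j/n$ and
$$I_n(\omega)=\frac1n\Big|\sum_{k=1}^nX_ke^{\mathrm ik\omega}\Big|^2,\qquad M_n=\max_{1\le j\le q}I_n(\omega_j).$$
For standard Gaussian white noise the ordinates $I_n(\omega_j)$ are independent exponential variables, so that
$$M_n-\log q\Rightarrow G,\qquad \mathsf P(G\le x)=\exp(-e^{-x}).\tag{1.1}$$

An, Chen and Hannan [1] studied the first-order growth of the largest periodogram value for non-Gaussian series. Davis and Mikosch [10] proved (1.1), and a Poisson limit for the largest ordinates, for i.i.d. variables with a moment of order $s>2$. They also treated linear processes. Lin and Liu [15] weakened the moment condition. They also obtained the Gumbel limit for nonlinear functions of i.i.d. innovations under a condition on physical dependence measures, after division by the spectral density. Later work includes moderate deviations for independent data [16] and linear processes in Hilbert spaces [8].

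These Gumbel limits all rest on an underlying independent sequence. At a single frequency much less is needed: martingale methods give the central limit theorem and the law of the iterated logarithm under ergodicity and weak projective conditions [18, 9]. The model for such results is the theorem of Billingsley [4] and Ibragimov [14], which applies to every stationary ergodic martingale difference sequence with finite variance. This paper gives a counterpart of that theorem for the maximum of the periodogram.

There are two obstacles. First, (1.1) is sensitive to relative errors of order $1/\log n$ in the variance, while the ergodic theorem supplies no rate. In fact (1.1) is false for some bounded martingale differences (Remark 2.2). Second, the volatility may depend on the whole past, including the positions of the current peaks. One cannot simply condition on it. The high-dimensional martingale approximations of [3, 7] do not remove these obstacles, since their errors involve the distance between the conditional covariance and a matrix known at the outset.

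We show that studentization restores the classical limit. The proof halves the remaining time repeatedly. When $Kn/\log n$ observations remain, exponentially many frequencies, in $K$, still compete for the maximum. The large sieve turns this into a gain of $e^{-cK}$, whereas the ergodic and Wiener–Wintner theorems, used without rates, lose only $e^{o(K)}$. The errors are therefore summable over the dyadic values of $K$. The comparison with Gaussian increments is Lindeberg's, and the picture of the peaks as drifting Brownian particles goes back to Brown and Resnick [6]. One step uses Maurey's sampling argument [20].

The result applies directly to the detection of periodic components. Fisher [11] rejects the hypothesis of no periodicity when
$$g_n=M_n\Big/\sum_{j=1}^qI_n(\omega_j)$$
is large. Theorem 2.1 shows that the Gaussian critical values remain asymptotically exact under essentially arbitrary stationary conditional heteroskedasticity. For correlated noise one divides by an estimated spectral density, following Hannan [12]. This is justified by Theorem 2.2.

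Section 2 states the results. Section 3 contains estimates for Fourier transforms of martingale differences, and Sections 4 and 5 contain the proofs. We write $L=\log q$ and $\|Z\|_r=(\mathsf E|Z|^r)^{1/r}$. The letters $C,c$ denote positive constants that may change from line to line.

## 2 Main results

Let $\Pi$ be the Poisson process on $\mathbb R$ with intensity $e^{-y}dy$. Point processes converge in the vague topology on $(-\infty,\infty]$. Convergence to $\Pi$ thus gives the joint limit of any fixed number of the largest points. Put $\hat\sigma_n^2=n^{-1}\sum_{k=1}^nX_k^2$.

**Theorem 2.1.** *Let $\{X_k\}$ be a stationary martingale difference sequence with $\mathsf E|X_0|^s<\infty$ for some $s>2$. Suppose that, almost surely,*
$$\{k:X_k\ne0\}\ \text{is contained in no set } a+d\mathbb Z \text{ with } a\in\mathbb Z,\ d\in\{2,3,\dots\}.\tag{2.1}$$

*(i) We have*
$$\sum_{j=1}^q\delta_{I_n(\omega_j)/\hat\sigma_n^2-\log q}\Rightarrow\Pi\qquad\text{and}\qquad qg_n-\log q\Rightarrow G.$$

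*(ii) Suppose also that $\{X_k\}$ is ergodic and $\mathsf EX_0^2=1$. Put $R_n=(\hat\sigma_n^2-1)\log q$. If $R_n\Rightarrow R$ along a subsequence, then $M_n-\log q\Rightarrow G+R$ along it, with $G$ and $R$ independent. Moreover, (1.1) holds if and only if $R_n\to0$ in probability.*

**Remark 2.1.** Condition (2.1) is automatic when $\mathsf P(X_0=0)=0$, and it allows periodic volatility. It is necessary for the Poisson limit. Indeed, if the support lies in $a+d\mathbb Z$, then $I_n$ is even and has period $2\pi/d$. When $d$ divides $n$, all but boundedly many ordinates are then repeated. Part (i) does not require ergodicity.

**Remark 2.2.** Let $X_k=\varepsilon_k(1+\frac12\sin\eta_k)^{1/2}$. Here the $\varepsilon_k$ are independent fair signs, and $\{\eta_k\}$ is an independent stationary standard Gaussian sequence with correlations $\log^{-a}(e+|k|)$, $a>0$. This is a bounded ergodic martingale difference sequence. The Hermite expansion of $\sin\eta_k$ is $e^{-1/2}\eta_k$ plus terms of order at least three, so
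$$(\log n)^{a/2}(\hat\sigma_n^2-1)\Rightarrow N(0,1/(4e)).$$
For $a=2$, the limit of $M_n-\log q$ is a Gumbel variable plus an independent normal variable. For $a<2$, this sequence is not tight. Fisher's test is asymptotically exact for every $a$.

We next allow correlation. Let $T$ be an invertible, ergodic, measure-preserving transformation of a standard probability space, and let $\mathcal F_k=T^{-k}\mathcal F_0$ be an increasing filtration. Let $X_k=X_0\circ T^k$, where $X_0$ is $\mathcal F_\infty$-measurable and $\mathsf E(X_0|\mathcal F_{-\infty})=0$. Define
$$d_{k,l}=\mathsf E(X_{k+l}|\mathcal F_k)-\mathsf E(X_{k+l}|\mathcal F_{k-1}),\qquad D_k(\omega)=\sum_{l\in\mathbb Z}d_{k,l}e^{\mathrm il\omega}.$$
We impose Hannan's condition [13] in $L^s$:
$$\sum_{l\in\mathbb Z}\|d_{0,l}\|_s<\infty\quad\text{for some }s>2.\tag{2.2}$$
The spectral density is then $f(\omega)=\mathsf E|D_0(\omega)|^2/(2\pi)$. The analogue of (2.1) is the following condition, which is automatic if $T$ is weakly mixing.

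**(A)** There are no $\omega\in\mathbb R$, $\lambda\notin2\pi\mathbb Z$ and eigenfunction $\chi\circ T=e^{\mathrm i\lambda}\chi$ such that $D_0(\omega)=\chi D_0(\omega+\lambda)$ almost surely.

Let $\psi$ be an even Lipschitz function supported on $[-1,1]$, with $\psi(0)=1$. Set
$$\hat f(\omega)=\frac1{2\pi}\sum_{|u|\le h_n}\psi(u/h_n)\hat r(u)e^{\mathrm iu\omega},\qquad \hat r(u)=\frac1n\sum_{t=1}^{n-|u|}X_tX_{t+|u|}.$$

**Theorem 2.2.** *Suppose that (2.2) and (A) hold, that $\min f>0$, and that*
$$\Theta_m:=\sum_{|l|\ge m}\|d_{0,l}\|_2=o(1/\log m).$$
*If $h_n\asymp n^\beta$ with $0<\beta<1-2/\min(s,4)$, then*
$$\sum_{j=1}^q\delta_{I_n(\omega_j)/(2\pi\hat f(\omega_j))-\log q}\Rightarrow\Pi.$$

**Remark 2.3.** The norm $\|d_{0,l}\|_s$ is bounded by the physical dependence measure [21], and Bernoulli shifts are mixing. Hence every process in Theorem 2.2 of [15] satisfies these hypotheses. For an estimated spectral density, [15, Remark 2.4] assumes more than four moments and geometric decay of dependence. Our hypotheses also cover every linear filter $\sum_le_l\varepsilon_{k-l}$ of an ergodic sequence $\{\varepsilon_k\}$ as in Theorem 2.1, provided $\sum_{|l|\ge m}|e_l|=o(1/\log m)$ and the transfer function has no zero. We do not reach the borderline moment condition obtained in [15, Theorem 2.1] for independent innovations.

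Both theorems follow from a result on self-normalized martingales, which involves no rate.

**Theorem 2.3.** *Let $d_{k,l}=d_{0,l}\circ T^k$ be any real $\mathcal F_k$-measurable variables with $\mathsf E(d_{k,l}|\mathcal F_{k-1})=0$, and define $D_k(\omega)$ as above. Suppose that (2.2) and (A) hold and that $\min_\omega\mathsf E|D_0(\omega)|^2>0$. Then $\sum_{j\le q}\delta_{y_j}\Rightarrow\Pi$, where*
$$y_j=\frac{\big|\sum_{k=1}^nD_k(\omega_j)e^{\mathrm ik\omega_j}\big|^2}{\sum_{k=1}^n|D_k(\omega_j)|^2}-\log q.$$

## 3 Inequalities for Fourier transforms of martingale differences

In Sections 3 and 4 we assume the hypotheses of Theorem 2.3. We may take $s\le4$. Put $p=s/2$ and $p'=p/(p-1)\ge2$.

By the Wiener–Lévy theorem, $(\mathsf E|D_0(\omega)|^2)^{-1/2}$ has real, summable Fourier coefficients. Multiplying $D_k$ by this function preserves the hypotheses and the $y_j$. We therefore assume that $\mathsf E|D_0(\omega)|^2=1$. Write
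$$a_l=\|d_{0,l}\|_s,\qquad \bar D_k=\sum_l|d_{k,l}|,$$
and note that $D_k(-\omega)=\overline{D_k(\omega)}$.

We use four standard inequalities. For martingale differences $\zeta_k$, vector-valued in the first case,
$$\mathsf E\max_{j\le q}\Big|\sum_k\zeta_{k,j}\Big|^2\le CL\sum_k\mathsf E\max_{j\le q}|\zeta_{k,j}|^2,\tag{3.1}$$
$$\mathsf E\Big|\sum_k\zeta_k\Big|^p\le C\sum_k\mathsf E|\zeta_k|^p.\tag{3.2}$$
The first follows from the 2-smoothness of $\ell^r$ with $r=L$ [19], and the second is from [2].

If the $\zeta_k$ are real, $|\zeta_k|\le\Delta$ and $0<t\le1/(2\Delta)$, then
$$\mathsf P\Big(\max_k\sum_{i\le k}\zeta_i\ge x,\ \sum_i\zeta_i^2\le V\Big)\le\exp\{-tx+(\tfrac12+t\Delta)t^2V\}.\tag{3.3}$$
This is the maximal inequality for the positive martingale $\prod(1+t\zeta_i)$, combined with $\log(1+y)\ge y-(\frac12+|y|)y^2$ for $|y|\le\frac12$.

Finally, the large sieve [17] states that if the angles $t_j$ are at mutual distance at least $\Delta$ modulo $2\pi$, and $B$ consists of $m$ consecutive integers, then
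$$\sum_{k\in B}\Big|\sum_jc_je^{\mathrm ikt_j}\Big|^2\le(m+2\pi/\Delta)\sum_j|c_j|^2.\tag{3.4}$$

Let $\chi_1=1,\chi_2,\dots$ be a maximal orthonormal system of eigenfunctions of $T$, with $\chi_\nu\circ T=e^{\mathrm i\lambda_\nu}\chi_\nu$. By ergodicity, $|\chi_\nu|=1$ and the $\lambda_\nu$ are distinct modulo $2\pi$. The uniform Wiener–Wintner theorem [5] states that if $Y\in L^2$ is orthogonal to every $\chi_\nu$, then
$$\sup_t\Big|\frac1m\sum_{k=1}^m(Y\circ T^k)e^{\mathrm ikt}\Big|\to0$$
almost surely, and hence in $L^1$.

Fix $\tau>0$. Keep finitely many of the products $d_{0,l}d_{0,l'}$, approximate each in $L^1$ by an $L^2$ function, and project on the eigenfunctions. This gives
$$D_0(\omega)D_0(\omega')=\sum_{\nu\le\nu_0}c_\nu(\omega,\omega')\chi_\nu+Y'(\omega,\omega')+Y''(\omega,\omega').\tag{3.5}$$
Here the $c_\nu$ are trigonometric polynomials, and $\mathsf E\sup|Y''|\le\tau$. The term $Y'$ is a finite combination, with bounded coefficients, of fixed $L^2$ functions orthogonal to all the $\chi_\nu$.

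**Lemma 3.1.** *There is $\rho\in(0,1)$ such that, with probability tending to one,*
$$\Big|\frac1n\sum_{k=1}^nD_k(\omega_j)D_k(\pm\omega_{j'})e^{\mathrm ik(\omega_j\pm\omega_{j'})}\Big|\le\rho$$
*for all distinct $j,j'\le q$ and both signs.*

*Proof.* Put $C_\nu(\omega,\omega')=\mathsf E[D_0(\omega)D_0(\omega')\bar\chi_\nu]$. By (3.5), $|C_\nu-c_\nu|\le\tau$, where $c_\nu=0$ for $\nu>\nu_0$. Hence the continuous functions $C_\nu$ tend to zero uniformly.

For $\nu\ge2$, the Cauchy–Schwarz inequality and (A) give $|C_\nu(\omega,-\omega-\lambda_\nu)|<1$. By compactness, these quantities are bounded by some $\rho_0<1$ for all $\omega$ and all $\nu\ge2$.

Insert (3.5) into the sum and write $t=\omega_j\pm\omega_{j'}$. The term $\nu=1$ vanishes because $\sum_{k\le n}e^{\mathrm ikt}=0$. For large $n$, at most one other $\nu\le\nu_0$ has $t+\lambda_\nu$ within $n^{-1/2}$ of $2\pi\mathbb Z$. It contributes at most $\rho_0+\tau+o(1)$, and the rest contribute $o(1)$.

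Uniformly in $j,j'$, the term $Y'$ contributes $o_{\mathsf P}(1)$, and $Y''$ contributes at most $\tau+o_{\mathsf P}(1)$ by the ergodic theorem. Thus any $\rho\in(\rho_0,1)$ will do. $\square$

Choose $\theta\in(0,\frac12)$ with $2(1-\theta)^4>(1+\theta)(1+\rho+\theta)$, and fix the constants
$$\epsilon=10^{-4},\quad \kappa=\frac{s-2}{4(s-1)},\quad \gamma=\frac{\min(\kappa,\epsilon\theta)}{100},\quad \alpha=\frac{\gamma}{4p'},\quad \delta=\frac{\alpha}{40p'}.$$
Let $n^\gamma/2<2^J\le n^\gamma$, $m=\lfloor n2^{-J}\rfloor$ and $N=2^Jm$. Divide $\{1,\dots,N\}$ into $2^J$ consecutive blocks of length $m$. For a block $B$, let $k_B$ be the integer preceding it.

We now replace $d_{k,l}$ by
$$d_{k,l}1\{\bar D_k\le n^{1/2-\kappa}\}-\mathsf E\big(d_{k,l}1\{\bar D_k\le n^{1/2-\kappa}\}\,\big|\,\mathcal F_{k-1}\big).$$
The sum over $l$ of the absolute changes has $L^1$ norm $O(n^{-1/2-\kappa})$ and $L^2$ norm $O(n^{-\kappa})$. Consequently, this truncation and the deletion of the terms $N<k\le n$ change the normalized linear and quadratic sums by $O_{\mathsf P}(n^{-\kappa})$, uniformly in the frequencies.

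**Until the end of Section 4, $d_{k,l}$, $D_k$ and $\bar D_k$ denote the truncated variables.** They are stationary martingale differences for each $n$, and $\|d_{k,l}\|_s\le2a_l$. Put
$$\xi_{k,j}=\frac{D_k(\omega_j)e^{\mathrm ik\omega_j}}{\sqrt N},\qquad z_j(k)=\sum_{t\le k}\xi_{t,j},\qquad v_j(k)=\sum_{t\le k}|\xi_{t,j}|^2,\qquad x_k=\frac{\bar D_k}{\sqrt N},$$
where the sums start at $t=1$. Then $|\xi_{k,j}|\le x_k\le Cn^{-\kappa}$.

By (3.1), $\max_j|z_j(N)|^2=O_{\mathsf P}(L)$. Lemma 3.2 below gives $\max_j|v_j(N)-1|=o_{\mathsf P}(1)$. Thus $y_j$ differs from $|z_j(N)|^2/v_j(N)-L$ by $o_{\mathsf P}(1)$ uniformly in $j$, and we use the latter as the definition of $y_j$.

Let $\Lambda_n=\{\pm\lambda_\nu:\nu\le L\}$, and measure distances modulo $2\pi$. We use the following terms.

- An angle is *resonant* if it is within $L/m$ of $\Lambda_n$.
- An index $j$ is *regular* if $2\omega_j$ is farther than $2L/m$ from $\Lambda_n+\Lambda_n$. The set of regular indices is $\mathcal R$.
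- Two distinct regular indices form a *resonant pair* if $\omega_j+\omega_{j'}$ or $\omega_j-\omega_{j'}$ is resonant. By regularity, these angles cannot both be resonant.
- An index $j$ is *high* at time $k$ if $|z_j(k)|\ge(1-\theta)\sqrt L$.

There are $O(L^3n^\gamma)$ irregular indices, and each regular index belongs to $O(L^2n^\gamma)$ resonant pairs. For a block $B$, put
$$W_B=\sup_{\omega+\omega'\text{ not resonant}}\Big|\frac1m\sum_{k\in B}D_k(\omega)D_k(\omega')e^{\mathrm ik(\omega+\omega')}\Big|+\sup_\omega\Big|\frac1m\sum_{k\in B}|D_k(\omega)|^2-1\Big|.$$

**Lemma 3.2.** *There are numbers $\eta_n\to0$ and events $\mathcal G$ with $\mathsf P(\mathcal G)\to1$ on which the following hold.*

*(a) For every $t\le2^J$, the mean of $W_B$ over the last $t$ blocks is at most $\eta_n$.*

*(b) We have $\sum_{k\le N}x_k^2\le L$. In each block $B$, $\sum_{k\in B}x_k^2\le n^{-3\alpha}$ and $|z_j(k)-z_j(k_B)|\le n^{-\alpha}$ for all $j$ and $k\in B$.*

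*(c) Every irregular $j$ satisfies $|z_j(N)|^2\le L/2$. The two members of a resonant pair are never high at the same time.*

*Proof.* (a) We first show that $\mathsf EW_B\to0$. Truncation changes this expectation by $o(1)$, so we may use the original variables. In the first supremum, apply (3.5). The eigenfunctions contribute $O(1/L)$, $Y'$ contributes $o(1)$, and $Y''$ contributes at most $\tau$. For the second supremum, apply the mean ergodic theorem to each product $d_{0,l}d_{0,l'}$ and use (2.2).

The $W_B$, listed backwards, form a stationary sequence. By the maximal ergodic inequality, (a) fails with probability at most $\mathsf EW_B/\eta_n$. Take $\eta_n=(\mathsf EW_B)^{1/2}+1/n$.

(b) The first bound follows from Markov's inequality. Since $\|\sum_{k\in B}x_k^2\|_p\le C2^{-J}$, the second fails in some block with probability $O(n^{-\gamma(p-1)+3\alpha p})=o(1)$. For the third, apply (3.3) to the real and imaginary parts with $x=n^{-\alpha}/2$, $V=n^{-3\alpha}$ and $t=n^{3\alpha/2}$. Then take a union bound.

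(c) We intersect throughout with the events in (a) and Lemma 3.1. Since $v_j(N)\le2$, (3.3) bounds the probability of $|z_j(N)|^2>L/2$ by $Ce^{-L/16}$. This suffices for the irregular indices.

For a resonant pair and complex numbers $e,e'$ of modulus one, put $\zeta_k=\operatorname{Re}(e\xi_{k,j}+e'\xi_{k,j'})$. Then
$$\begin{aligned}\sum_k\zeta_k^2={}&\tfrac12(v_j(N)+v_{j'}(N))+\tfrac12\operatorname{Re}\sum_k(e^2\xi_{k,j}^2+e'^2\xi_{k,j'}^2)\\&+\operatorname{Re}\sum_k(ee'\xi_{k,j}\xi_{k,j'}+e\bar e'\xi_{k,j}\bar\xi_{k,j'}).\end{aligned}$$
Of the four oscillating sums, three are at most $\eta_n$ in modulus by (a). The fourth is at most $\rho+o(1)$ by Lemma 3.1. Thus $\sum\zeta_k^2\le1+\rho+\theta$.

If both indices are high at some time, a partial sum of the $\zeta_k$ is at least $2(1-\theta)^2\sqrt L$ for some $e,e'$ in a fixed finite set. By (3.3) and the choice of $\theta$, this has probability at most $Ce^{-(1+\theta)L}$. There are $O(L^2n^{1+\gamma})$ resonant pairs, and $\gamma<\theta$. $\square$

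## 4 Proof of Theorem 2.3

Call a smooth function $\phi:\mathbb R\to(0,1)$ *admissible* if it is a multiple of $e^{2y}$ near $-\infty$ and is constant near $+\infty$. Put
$$\mu=\int\phi(y)e^{-y}dy,\qquad R_n=L(v_1(N)-1).$$
We shall prove that, for every admissible $\phi$ and every real $t$,
$$\mathsf E\Big[e^{\mathrm itR_n}\Big(\prod_{j\le q}(1-\phi(y_j))-e^{-\mu}\Big)\Big]\to0.\tag{4.1}$$

To see that this suffices, let $\phi_0$ be smooth with values in $[0,1)$, zero near $-\infty$ and constant near $+\infty$. Fix an admissible $\phi_1$. For small $\tau>0$, the function $\phi_0+\tau\phi_1$ is admissible. Its product in (4.1) differs from that of $\phi_0$ by at most
$$1-\prod_j(1-C\tau\phi_1(y_j)),$$
whose limiting expectation is $O(\tau)$. Hence (4.1) also holds for $\phi_0$. Taking $t=0$ gives convergence of the Laplace functionals. General $t$ shows that $\Pi$ is independent of any subsequential weak limit of $R_n$.

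Fix an admissible $\phi$. Let $\zeta$ be a standard complex Gaussian variable, so that $\mathsf P(|\zeta|^2>x)=e^{-x}$. For $0\le b\le L$, $r\ge0$ and $\frac12\le w\le2$, define
$$U_b(z,r,w)=e^b\,\mathsf E\,\phi\big(|z+\sqrt r\,\zeta|^2/w-L-b\big).$$
Then $\partial_rU_b=\partial_z\partial_{\bar z}U_b$. Also, for every $w$,
$$U_b(0,w,w)=\frac1q\int_{-L-b}^\infty\phi(y)e^{-y}dy.\tag{4.2}$$

**Lemma 4.1.** *(i) A derivative of $U_b$ of fixed order $a$ in $(z,\bar z)$ and $a'$ in $(r,w)$ is bounded by $CL^{a/2+a'}U_b$.*

*(ii) Let $K\le L$ be sufficiently large, $b=\epsilon K$ and $r\ge K/(3L)$. If $U_b(z,r,w)\le e^{b/10}$, then $U_{b'}(z,r,w)\le e^{-b/5}$ for all $0\le b'\le b/2$.*

*(iii) If $n$ is large, $|z|<(1-\theta)\sqrt L$, $r\le\theta/4$ and $w\ge1-3\eta_n$, then $U_b(z,r,w)\le Ce^{b-\theta L}$.*

*Proof.* Every derivative of $\phi$ is bounded by a multiple of $\phi$. The derivatives of $\phi(|z|^2/w-L-b)$ vanish unless $|z|^2\le CL$. This proves (i) for $r=0$. Convolution and the heat equation give the general case.

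Since $\phi(y)\asymp\min(1,e^{2y})$, we have $U_b\le Ce^bU_0$. For $0\le b\le L$ we also have
$$U_0(z,r,w)\le\exp\Big\{-\frac{(\sqrt{w(L-b)}-|z|)_+^2}{r}\Big\}+Ce^{-2b}.\tag{4.3}$$
Taking $b=\theta L/2$ in (4.3) proves (iii).

For (ii), put $x=(\sqrt{w(L+b)}-|z|)/\sqrt r$. Considering the component of $\zeta$ in the direction of $z$ gives
$$U_b\ge ce^b\,\mathsf P(\operatorname{Re}\zeta\ge x).$$
The hypothesis therefore forces $x\ge\sqrt{0.85b}$ when $b$ is large. Moreover,
$$\frac{\sqrt{w(L+b)}-\sqrt{w(L-b)}}{\sqrt r}\le2\sqrt{3\epsilon b}.$$
Thus (4.3) gives $U_0\le Ce^{-3b/4}$, and so $U_{b'}\le Ce^{-b/4}\le e^{-b/5}$. $\square$

We now divide time into stages. Let $H$ be large, put
$$K_i=2^{-i}L,\qquad k_i=(1-2^{-i})N,$$
and define $i^*$ by $H\le K_{i^*}<2H$. For $i\le i^*$, each $k_i$ is a block boundary. Estimates below hold for sufficiently large $H$ and for $n\ge n_0(H)$. The constants $C$ do not depend on $n$, $H$ or $i$.

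For a vector $\mathbf w=(w_j)$, set
$$u_j^b(k,\mathbf w)=U_b\big(z_j(k),w_j-v_j(k),w_j\big),\qquad Y^b(k,\mathbf w)=\sum_{j\in\mathcal R}u_j^b(k,\mathbf w).$$
We write $\partial_z^\nu u_j^b$ for the derivatives of $U_b$ at the same point. Arguments outside the domain of $U_b$ are replaced by the nearest point of the domain. This convention is needed only off $\mathcal G$.

The vector of interest is $\mathbf v=(v_j(N))$, which depends on the future. Its prediction at time $k_i$ is $\hat{\mathbf v}^i=(v_j(k_i)+2^{-i})$. Call $\mathbf w$ *$i$-close* if
$$\max_j|w_j-\hat v_j^i|\le2^{-i}\eta_n.$$
On $\mathcal G$, Lemma 3.2(a) shows that $\mathbf v$ is $i$-close for every $i\le i^*$. It also shows that every $i$-close $\mathbf w$ satisfies
$$|w_j-1|\le3\eta_n,\qquad K_i/3\le L(w_j-v_j(k))\le2K_i\qquad(k_i\le k\le k_{i+1}).\tag{4.4}$$
Let $\bar u_j^b(k)$ be the supremum of $u_j^b(k,\mathbf w)$ over the $i$-close vectors. By Lemma 4.1(i), the values entering this supremum agree up to a factor $e^{C\eta_nK_i}$.

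On $\mathcal G$, for $i$-close $\mathbf w$ and $k_i<k\le k_{i+1}$, Taylor's formula gives
$$u_j^b(k)-u_j^b(k-1)=2\operatorname{Re}(\partial_zu_j^b\,\xi_{k,j})+\operatorname{Re}(\partial_z^2u_j^b\,\xi_{k,j}^2)+O(L^{3/2}x_k^3u_j^b).\tag{4.5}$$
The coefficients on the right are evaluated at time $k-1$. The terms in $|\xi_{k,j}|^2$ have cancelled by the heat equation.

By Lemmas 3.2(b) and 4.1(i), for $k\in B$ and $\nu=0,1,2$,
$$|\partial_z^\nu u_j^b(k-1)-\partial_z^\nu u_j^b(k_B)|\le CL^{1+\nu/2}n^{-\alpha}u_j^b(k_B).\tag{4.6}$$
Replacing the coefficients by their values at $k_B$ will be called *freezing* them.

Define
$$\mathcal B_i=\{0\}\cup\{\epsilon K_{i'}:i\le i'\le i^*\},\qquad \mathcal E_i=\mathcal G\cap\Big\{\max_{b\in\mathcal B_i}Y^b(k_i,\mathbf v)\le\mu+1\Big\}.$$
Note that $|\mathcal B_i|\le C\log K_i$. In the next three lemmas, fix $i<i^*$ and write $K=K_i$. Let $\operatorname{Av}$ denote the average over $S=\{k:k_i<k\le k_{i+1}\}$, and put
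$$Q=\sum_l(\operatorname{Av}|d_{k,l}|^s)^{1/s}.$$

**Lemma 4.2.** *There is an event $\mathcal E_i'\subset\mathcal E_i$ with $\mathsf P(\mathcal E_i\setminus\mathcal E_i')\le CK^{-1/3}$ on which $Q\le K$ and*
$$\sum_{j\in\mathcal R}\bar u_j^b(k)\le e^{\delta K},\qquad \max_{j\in\mathcal R}\bar u_j^b(k)\le e^{-\epsilon K/5}$$
*for all $b\in\mathcal B_{i+1}$ and $k_i\le k\le k_{i+1}$.*

*Proof.* Since $\mathsf EQ\le2\sum a_l$, we have $\mathsf P(Q>K)\le C/K$.

Fix $b\in\mathcal B_i$ and put $Y(k)=Y^b(k,\hat{\mathbf v}^i)$. On $\mathcal E_i$, $Y(k_i)\le(\mu+1)e^{C\eta_nK}$. Insert (4.5) into
$$\log Y(k)-\log Y(k_i)\le\sum_{k_i<t\le k}\frac{Y(t)-Y(t-1)}{Y(t-1)}.$$

The first-order terms form a martingale, since $\hat{\mathbf v}^i$ is $\mathcal F_{k_i}$-measurable. Its increments are bounded by $C\sqrt Lx_t$, so its variance is at most $CK$. By Doob's inequality, its maximum exceeds $K^{3/4}$ with probability at most $CK^{-1/2}$.

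In the second-order terms, freeze the coefficients $\partial_z^2u_j^b/Y$. Their moduli sum to at most $CL$, and $2\omega_j$ is not resonant for $j\in\mathcal R$. On $\mathcal G$, the complete blocks thus contribute at most
$$CL\frac mN\sum_{B\subset S}W_B\le C\eta_nK.$$
The freezing errors, an incomplete final block and the Taylor remainders contribute $o(1)$, by Lemma 3.2(b) and (4.6). Hence
$$\sum_{j\in\mathcal R}\bar u_j^b(k)\le C\exp(C\eta_nK+K^{3/4})\le e^{\delta K}.$$

A union bound makes this valid for all $b\in\mathcal B_i$. Apply it with $b=\epsilon K$. Since $\delta\le\epsilon/10$ and $\mathcal B_{i+1}\subset[0,\epsilon K/2]$, (4.4) and Lemma 4.1(ii) give the bound on the maximum. $\square$

**Lemma 4.3.** *If $b\in\mathcal B_{i+1}$ and $\mathbf w$ is $i$-close and $\mathcal F_{k_i}$-measurable, then*
$$\mathsf P\Big(\mathcal E_i'\cap\Big\{|Y^b(k_{i+1},\mathbf w)-Y^b(k_i,\mathbf w)|>\frac1{2K}\Big\}\Big)\le\exp(-e^{\alpha K/5}).$$

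*Proof.* We first work on $\mathcal E_i'$. For $\nu=1,2$, $k\in B\subset S$ and $t\in\mathbb Z$, put
$$G_\nu(k,t)=\sum_{j\in\mathcal R}\partial_z^\nu u_j^b(k_B,\mathbf w)e^{\mathrm i(\nu k+t)\omega_j}.$$
Then $|G_\nu|\le CL^{\nu/2}e^{\delta K}$. We claim that, uniformly in $t$,
$$\operatorname{Av}|G_\nu(k,t)|^2\le CL^\nu e^{\delta K-\epsilon K/10}.\tag{4.7}$$

In each block, separate the indices that are high at time $k_B$ from the others. No two high indices form a resonant pair. Together with regularity, this makes their angles $\nu\omega_j$ separated by at least $L/m$. By (3.4) and Lemma 4.2, they contribute at most $CL^\nu e^{\delta K-\epsilon K/5}$.

The angles of the other indices are separated by at least $2\pi/n$. By (3.4), they contribute at most
$$CL^\nu e^{\delta K}\,n^\gamma\max_{j\in\mathcal R\text{ not high}}\bar u_j^b(k_B).$$
If $K\le\theta L/8$, then (4.4) and Lemma 4.1(iii) bound the maximum by $Ce^{\epsilon K-\theta L}$. If $K>\theta L/8$, the maximum is at most $e^{-\epsilon K/5}$, while $n^\gamma\le Ce^{8\gamma K/\theta}\le Ce^{\epsilon K/10}$. In both cases (4.7) follows.

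Interpolating between (4.7) and the uniform bound gives
$$(\operatorname{Av}|G_2|^{p'})^{1/p'}+(\operatorname{Av}|G_1|^{2p'})^{1/p'}\le CLe^{2\delta K-\epsilon K/(10p')}.\tag{4.8}$$

Sum (4.5) over $j\in\mathcal R$ and freeze the coefficients. The first-order and second-order terms at time $k$ become
$$\frac2{\sqrt N}\operatorname{Re}\sum_ld_{k,l}G_1(k,l)\qquad\text{and}\qquad\frac1N\operatorname{Re}\sum_{l,l'}d_{k,l}d_{k,l'}G_2(k,l+l').$$
Use Hölder's inequality with $2/s+1/p'=1$, Minkowski's inequality, (4.8) and $L|S|/N=K/2$. The sum over $S$ of the squared first-order terms, and the sum of the moduli of the second-order terms, are both at most
$$CKQ^2e^{2\delta K-\epsilon K/(10p')}.$$

By (4.6) and Lemma 3.2(b), undoing the freezing and adding the Taylor remainders costs at most $CL^4n^{-\alpha}e^{2\delta K}$, after a change of $C$ in the preceding bound. Recall that $Q\le K\le L$. Our choice of constants therefore gives, on $\mathcal E_i'$,
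$$\Big|Y^b(k_{i+1},\mathbf w)-Y^b(k_i,\mathbf w)-\sum_{k\in S}\zeta_k\Big|\le e^{-\alpha K/2},\qquad \sum_{k\in S}\zeta_k^2\le e^{-\alpha K/2},$$
where
$$\zeta_k=1\{Y^b(k-1,\mathbf w)\le e^{\delta K}\}\cdot2\operatorname{Re}\sum_{j\in\mathcal R}\partial_zu_j^b(k-1,\mathbf w)\xi_{k,j}.$$

These $\zeta_k$ are martingale differences on the whole probability space, and
$$|\zeta_k|\le C\sqrt Ln^{-\kappa}e^{\delta K}\le e^{-\alpha K/2}.$$
Apply (3.3) to $\pm\zeta_k$ with $x=1/(4K)$, $V=e^{-\alpha K/2}$ and $t=e^{\alpha K/4}$. $\square$

The doubly exponential bound in Lemma 4.3 allows us to pass to the vector $\mathbf v$.

**Lemma 4.4.** *We have*
$$\mathsf P\Big(\mathcal E_i\cap\Big\{\max_{b\in\mathcal B_{i+1}}|Y^b(k_{i+1},\mathbf v)-Y^b(k_i,\mathbf v)|>\frac1K\Big\}\Big)\le CK^{-1/3}.$$

*Proof.* Write $v_j(N)=v_j(k_i)+2^{-i}\Phi(\omega_j)$, where
$$\Phi(\omega)=\frac1{N-k_i}\sum_{k_i<k\le N}|D_k(\omega)|^2=\sum_{l\in\mathbb Z}c_l\cos l\omega.$$
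Let $(\beta_l)$ be the probability distribution on $\mathbb Z$ proportional to $\sum_ta_ta_{t+l}$. Then $\|c_l\|_p\le C\beta_l$. Consequently,
$$Z=\Big(\sum_{\beta_l>0}\beta_l|c_l/\beta_l|^p\Big)^{1/p}$$
satisfies $\mathsf EZ\le C$.

Put $M=\lceil e^{\alpha K/20}\rceil$. Sample $l_1,\dots,l_M$ independently from $(\beta_l)$, independently of the data, and set
$$\tilde\Phi(\omega)=\sum_{\nu=1}^M\frac{c_{l_\nu}}{M\beta_{l_\nu}}\cos l_\nu\omega.$$
Let $\mathsf E'$ denote expectation over this sample only. By (3.2), for each $\omega$,
$$\mathsf E'|\tilde\Phi(\omega)-\Phi(\omega)|\le CZM^{-1/p'}.\tag{4.9}$$

The sum of the absolute coefficients of $\tilde\Phi$ has bounded expectation. Outside an event of probability $C/K$, every coefficient is therefore at most $K$ in modulus. Round the coefficients to multiples of $M^{-2}$, and then clip the values of the resulting function to $[1-\eta_n,1+\eta_n]$. Call the result $\Phi^*$, and put
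$$w_j^*=v_j(k_i)+2^{-i}\Phi^*(\omega_j).$$

Given $l_1,\dots,l_M$, and outside the exceptional event, $\Phi^*$ belongs to a deterministic family of at most $(2KM^2+3)^M\le e^{M^2}$ functions. Each member of this family defines an $i$-close, $\mathcal F_{k_i}$-measurable vector. Since $M^2\le4e^{\alpha K/10}$, Lemma 4.3 and a union bound show that, on $\mathcal E_i'$,
$$\max_{b\in\mathcal B_{i+1}}|Y^b(k_{i+1},\mathbf w^*)-Y^b(k_i,\mathbf w^*)|\le\frac1{2K}$$
outside an event of probability $C/K$.

On $\mathcal G$, the values of $\Phi$ lie in $[1-\eta_n,1+\eta_n]$. Hence $|\Phi^*-\Phi|\le|\tilde\Phi-\Phi|+1/M$. For $k=k_i,k_{i+1}$, Lemma 4.1(i) gives
$$|Y^b(k,\mathbf v)-Y^b(k,\mathbf w^*)|\le CK\sum_{j\in\mathcal R}\bar u_j^b(k)\,|\Phi^*(\omega_j)-\Phi(\omega_j)|.$$
The weights $\bar u_j^b$ do not depend on the auxiliary sample. By (4.9) and Lemma 4.2, the expectation of the right side on $\mathcal E_i'$ is at most
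$$CKe^{\delta K}M^{-1/p'}\le CKe^{-\delta K}.$$
It therefore exceeds $1/(4K)$ with probability at most $CK^2e^{-\delta K}$. Sum over $b$ and the two values of $k$, and add $\mathsf P(\mathcal E_i\setminus\mathcal E_i')$. $\square$

We now complete the proof of (4.1). By (4.2), $Y^b(0,\mathbf v)=\mu+o(1)$ on $\mathcal G$, uniformly in $b$. Apply Lemma 4.4 successively, noting that $\sum_{i<i^*}K_i^{-1}\le1/H$. Write $k^*=k_{i^*}$. With probability at least $1-CH^{-1/3}-o(1)$, the event $\mathcal E_{i^*}$ holds and
$$|Y^0(k^*,\mathbf v)-\mu|\le2/H,\qquad \max_{j\in\mathcal R}u_j^0(k^*,\mathbf v)\le e^{-\epsilon H/5}.\tag{4.10}$$
The last bound follows from Lemma 4.1(ii) with $K=K_{i^*}$.

It remains to treat $k^*<k\le N$, with $H$ fixed. Let $w_j$ be $\hat v_j^{i^*}$ clipped to $[\frac12,2]$. Define
$$F(\mathbf z,r)=\prod_{j\in\mathcal R}\big(1-U_0(z_j,r,w_j)\big),\qquad F_k=F\big((z_j(k))_j,\,1-k/N\big).$$
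On $\mathcal G$, $L\max_j|w_j-v_j(N)|\le2H\eta_n\to0$. By Lemma 4.1(i), replacing $\mathbf w$ by $\mathbf v$ multiplies each $u_j^0(k^*,\cdot)$, and each $\phi(|z_j(N)|^2/w_j-L)$, by a uniform factor $1+o(1)$. Such a change alters the products by $o(1)$. By Lemma 3.2(c), the sum of $\phi(y_j)$ over the irregular indices is $o(1)$. Thus (4.10) gives
$$\limsup_n\mathsf E|F_{k^*}-e^{-\mu}|\le CH^{-1/3},\qquad \mathsf E\Big|F_N-\prod_{j\le q}(1-\phi(y_j))\Big|\to0.\tag{4.11}$$

Put $Y=\sum_{j\in\mathcal R}U_0(z_j,r,w_j)$. We have $U_0\le\sup\phi<1$ and $F\le e^{-Y}$. By Lemma 4.1(i), the sum of the moduli of all derivatives of $F$ of order $a$ in $(\mathbf z,\bar{\mathbf z})$ and $a'$ in $r$ is at most
$$CL^{a/2+a'}F(1+Y)^{a+a'}\le CL^{a/2+a'}.\tag{4.12}$$
Also $\partial_rF=\sum_jF_{z_j\bar z_j}$. Taylor's formula therefore gives
$$F_k-F_{k-1}=2\operatorname{Re}\sum_jF_{z_j}\xi_{k,j}+A_k+O\big(L^2(x_k^3+x_k/N+N^{-2})\big),$$
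where
$$A_k=\operatorname{Re}\sum_{j,j'}F_{z_jz_{j'}}\xi_{k,j}\xi_{k,j'}+\sum_{j,j'}F_{z_j\bar z_{j'}}\Big(\xi_{k,j}\bar\xi_{k,j'}-\frac{1\{j=j'\}}N\Big).$$
The derivatives are evaluated at time $k-1$. The first-order terms are martingale differences, and the remainders sum to $o(1)$ in $L^1$.

On $\mathcal G$, freezing the derivatives changes $\sum_{k>k^*}A_k$ by $o(1)$, by (4.12) and Lemma 3.2(b). After freezing, the diagonal terms and the nonresonant pairs contribute at most
$$CL\frac mN\sum_{B:\,k_B\ge k^*}W_B\le CH\eta_n.$$

For $j\ne j'$, the second derivatives are bounded by $CLF\,U_0(z_j,r,w_j)U_0(z_{j'},r,w_{j'})$. Every resonant pair has a member that is not high, and Lemma 4.1(iii) applies to that member. Since $FY\le1$, the sum of these derivatives over resonant pairs is at most $CL^3n^\gamma e^{-\theta L}$. Their total contribution is $o(1)$, because $\sum x_k^2\le L$.

Thus $\sum_{k>k^*}A_k\to0$ in probability. Its modulus is at most $CL\sum_{k>k^*}(x_k^2+1/N)$, which has $L^p$ norm at most $CH$. So the convergence holds in $L^1$.

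Finally, $R_n=L(w_1-1)+o_{\mathsf P}(1)$, and $w_1$ is $\mathcal F_{k^*}$-measurable. It follows that
$$\mathsf E[e^{\mathrm itR_n}(F_N-F_{k^*})]\to0.$$
Combine this with (4.11) and let $H\to\infty$. This proves (4.1) and Theorem 2.3. $\square$

## 5 Proofs of Theorems 2.1 and 2.2

We return to the untruncated variables.

*Proof of Theorem 2.1.* First suppose that $\{X_k\}$ is ergodic. Use its canonical shift and natural filtration, and take $D_k(\omega)=X_k$.

If (A) failed, an eigenfunction with eigenvalue $e^{\mathrm i\lambda}\ne1$ would satisfy $\chi=1$ on $\{X_0\ne0\}$. Then $e^{\mathrm ik\lambda}\chi=1$ whenever $X_k\ne0$. The support would lie in a coset of a proper subgroup of $\mathbb Z$, contrary to (2.1). Theorem 2.3 therefore gives the Poisson limit.

By Parseval's identity,
$$2\sum_{j=1}^qI_n(\omega_j)=n\hat\sigma_n^2-I_n(0)-I_n(\pi)1\{n\text{ even}\}.$$
Since $\mathsf EI_n(\omega)=\mathsf EX_0^2$, we get $q^{-1}\sum_jI_n(\omega_j)=\hat\sigma_n^2+O_{\mathsf P}(1/n)$. This gives the limit of $qg_n-L$.

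Without ergodicity, condition on the invariant $\sigma$-field. Up to null sets, it is contained in $\bigcap_k\sigma(X_t:t\le k)$. Hence almost every ergodic component is again a martingale difference sequence. Almost every component also satisfies the moment condition and (2.1). The limits are the same in all these components, so dominated convergence proves (i).

For (ii), put $G_n=M_n/\hat\sigma_n^2-L$. Then
$$M_n-L=\hat\sigma_n^2G_n+R_n,\qquad \hat\sigma_n^2\to1.$$
The variable $R_n$ differs by $o_{\mathsf P}(1)$ from the one in (4.1). So if $R_n\Rightarrow R$ along a subsequence, then $(G_n,R_n)\Rightarrow(G,R)$ with independent coordinates. This proves the first assertion and the sufficiency of $R_n\to0$.

Conversely, (1.1) makes $R_n$ tight. Every subsequential limit $R$ then satisfies $G+R\overset d=G$. The characteristic function $\Gamma(1-\mathrm it)$ of $G$ has no zeros, so $R=0$. $\square$

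For Theorem 2.2, we may again take $s\le4$ and $p=s/2$. Put
$$S_n(\omega)=\sum_{k=1}^nD_k(\omega)e^{\mathrm ik\omega},\qquad V_n(\omega)=\frac1n\sum_{k=1}^n|D_k(\omega)|^2.$$

**Lemma 5.1.** *Under the conditions of Theorem 2.2,*
$$\max_{j\le q}\Big|\sum_{t=1}^nX_te^{\mathrm it\omega_j}-S_n(\omega_j)\Big|=o_{\mathsf P}(\sqrt{n/L}).$$

*Proof.* Since $X_t=\sum_ld_{t-l,l}$,
$$\sum_{t=1}^nX_te^{\mathrm it\omega}=\sum_le^{\mathrm il\omega}\sum_{k=1-l}^{n-l}d_{k,l}e^{\mathrm ik\omega}.$$
The inner range differs from $\{1,\dots,n\}$ in at most $2\min(|l|,n)$ places. By (3.1), the maximum in the lemma has $L^2$ norm at most
$$C\sqrt L\sum_l\min(|l|,n)^{1/2}\|d_{0,l}\|_2\le C\sqrt L\big(n^{1/4}+n^{1/2}\Theta_{\sqrt n}\big)=o(\sqrt{n/L}).\qquad\square$$

**Lemma 5.2.** *Under the conditions of Theorem 2.2,*
$$\sup_\omega|2\pi\hat f(\omega)-V_n(\omega)|=o_{\mathsf P}(1/L).$$

*Proof.* Write $V_n(\omega)=\sum_uc_ue^{\mathrm iu\omega}$, where
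$$c_u=c_{-u}=\frac1n\sum_{k=1}^n\sum_ld_{k,l}d_{k,l+u}.$$
For $0\le u\le h_n$,
$$n\hat r(u)=\sum_{l,l'}\sum_{t=1}^{n-u}d_{t-l,l}\,d_{t+u-l',l'}.$$

If $l'\ne l+u$, the inner summands are martingale differences in $t$. By (3.2), their sum has $L^p$ norm at most $Cn^{1/p}\|d_{0,l}\|_s\|d_{0,l'}\|_s$. If $l'=l+u$, the inner sum differs from the corresponding sum in $nc_u$ in at most $2\min(|l|+u,n)$ terms. Consequently,
$$\sum_{|u|\le h_n}\mathsf E|\hat r(u)-c_u|\le C\big(h_nn^{1/p-1}+n^{-1/2}+\Theta_{\sqrt n}\big)=o(1/L).$$

Also $\mathsf E|c_u|\le\sum_l\|d_{0,l}\|_2\|d_{0,l+u}\|_2$. Splitting at $|u|=\sqrt{h_n}$ gives
$$\sum_u|1-\psi(u/h_n)|\,\mathsf E|c_u|\le C\big(h_n^{-1/2}+\Theta_{\sqrt{h_n}/2}\big)=o(1/L).$$
The two estimates prove the lemma. $\square$

*Proof of Theorem 2.2.* By the ergodic theorem and (2.2), $V_n\to2\pi f$ uniformly in probability, and $f$ is bounded below. By (3.1), $\max_j|S_n(\omega_j)|^2=O_{\mathsf P}(nL)$. Lemmas 5.1 and 5.2 now give
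$$\max_{j\le q}\Big|\frac{I_n(\omega_j)}{2\pi\hat f(\omega_j)}-\frac{|S_n(\omega_j)|^2}{nV_n(\omega_j)}\Big|=o_{\mathsf P}(1).$$
The conclusion follows from Theorem 2.3. $\square$
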